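\documentclass[10pt,journal,compsoc]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\viol}{\operatorname{viol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Max Flow for Multi-label Submodular MRFs in Almost-Linear Time and Linear Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\IEEEtitleabstractindextext{%
\begin{abstract}
A submodular pairwise Markov Random Field (MRF) with variables $\calV$, neighbouring pairs $\calE$ and $\ell$ ordered labels can be minimized by max-flow, in a graph with $\Theta(|\calE|\ell^2)$ edges. Ajanthan, Hartley and Salzmann reduced the memory to $\calO(|\calE|\ell)$, with a running time of $\calO(|\calV||\calE|^2\ell^6)$. We give a deterministic algorithm that uses the same $\calO(|\calE|\ell)$ memory and runs in time $(|\calE|\ell)^{1+o(1)}\log C$, for integer potentials bounded by $C$. Every algorithm must evaluate $\Omega(|\calE|\ell)$ potentials, so this time is optimal up to a subpolynomial factor and the factor $\log C$. For real potentials, we obtain $\calO(|\calV||\calE|\ell^3\log(|\calV|\ell))$ operations in the same memory.
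\end{abstract}}
\maketitle
\IEEEdisplaynontitleabstractindextext

\section{Introduction}

Ishikawa~\cite{ish} expressed the minimization of an MRF with convex priors as a min-cut problem, and Schlesinger and Flach~\cite{sf} covered all multi-label submodular energies. Their graph has about $2\ell^2$ edges between two neighbouring variables, which is more than $10^5$ for 256 labels. Ajanthan, Hartley and Salzmann~\cite{memf} showed that it need not be stored. Their memory efficient max flow (MEMF) algorithm keeps $\calO(\ell)$ numbers per pair, and its polynomial version takes $\calO(|\calV||\calE|^2\ell^6)$ time.

Max-flow has since been solved in almost-linear time~\cite{ckl,det}. On the Ishikawa graph, this takes $(|\calE|\ell^2)^{1+o(1)}\log C$ time but brings back the quadratic memory. The best known bounds thus offer either speed or low memory, and the faster one is still quadratic in $\ell$.

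In this paper, we obtain the memory of MEMF together with a time that is almost linear in $|\calE|\ell$ (Theorem~\ref{thm:main}). When $\ell$ is polynomial in $|\calE|$, our algorithm reads only a vanishing fraction of the pairwise costs. We prove a lower bound that matches its time up to a factor $(|\calE|\ell)^{o(1)}\log C$ (Theorem~\ref{thm:lower}). We also improve the strongly polynomial bound of~\cite{memf} by a factor $|\calE|\ell^3$, up to a logarithm (Theorem~\ref{thm:strong}). Table~\ref{tab} compares these results.

Our main theorem has content even for two labels. There it gives a minimum $st$-cut in almost-linear time and \emph{linear} memory, a combination that we have not found in the literature.

\begin{table*}[t]
\centering
\begin{tabular}{l|l|l}
Method & Time & Memory\\\hline
MEMF~\cite{memf} & $\calO(|\calV||\calE|^2\ell^6)$ & $\calO(|\calE|\ell)$\\
Ishikawa graph with~\cite{orlin} & $\calO(|\calV||\calE|\ell^3)$ & $\Omega(|\calE|\ell^2)$\\
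Ishikawa graph with~\cite{ckl,det} & $(|\calE|\ell^2)^{1+o(1)}\log C$ & $\Omega(|\calE|\ell^2)$\\\hline
Theorem~\ref{thm:strong} & $\calO(|\calV||\calE|\ell^3\log(|\calV|\ell))$ & $\calO(|\calE|\ell)$\\
Theorem~\ref{thm:main} & $(|\calE|\ell)^{1+o(1)}\log C$ & $\calO(|\calE|\ell)$
\end{tabular}
\caption{\em Worst-case bounds for exact minimization. The bounds without $C$ hold for real potentials.}
\label{tab}
\end{table*}

\section{Preliminaries}

We minimize
\begin{equation}\label{eq:E}
E(\bx)=\sum_{i\in\calV}\theta_i(x_i)+\sum_{(i,j)\in\calE}\theta_{ij}(x_i,x_j)
\end{equation}
over $\bx\in\calL^{\calV}$, where $\calL=\{0,\dots,\ell-1\}$ and $\ell\ge2$. Each $\theta_{ij}$ is \emph{submodular}, meaning that
\[
\theta_{ij}(p\wedge p')+\theta_{ij}(p\vee p')\le\theta_{ij}(p)+\theta_{ij}(p')
\]
for all $p,p'\in\calL^2$, where $\wedge$ and $\vee$ are the coordinatewise minimum and maximum. As in~\cite{memf}, the potentials are supplied by a routine, and we charge constant time per evaluation. We take $(\calV,\calE)$ to be connected, with at least one edge. The set $\calE^+$ contains both orientations of every pair, and
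\[
M=|\calE|\,\ell .
\]
Except in Section~\ref{sec:strong}, the potentials are integers of absolute value at most $C\ge2$, and memory is counted in words of $\Theta(\log(MC))$ bits. Logarithms have base two, and $[\cdot]$ is the indicator of a condition.

\subsection{The Ishikawa Graph}

Variable $i$ has a column of nodes $U_{i:0},\dots,U_{i:\ell}$. The top nodes form the source and the bottom nodes form the sink. There are \emph{upward} edges $U_{i:a}\to U_{i:a+1}$ of infinite capacity and \emph{downward} edges $U_{i:a+1}\to U_{i:a}$. For $(i,j)\in\calE^+$ and $1\le\lambda,\mu<\ell$, there is a \emph{cross} edge $U_{i:\lambda}\to U_{j:\mu}$ of capacity $\phi_{ij:\lambda\mu}$.

The finite cuts correspond to the labellings: the source side of $\bx$ is $\{U_{i:\lambda}:\lambda>x_i\}$. This cut contains the downward edge into each $U_{i:x_i}$, and the cross edges with $\lambda>x_i$ and $\mu\le x_j$.

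\subsection{Max Flow}

We add a \emph{return edge}, numbered $0$, from the sink to the source. A \emph{circulation} is a real vector $f$ on the edges that is conserved at every node, and its value is $f_0$. It need not respect the capacities $u_e$. Let $v_e$ be the distance from $f_e$ to $[0,u_e]$, and put $\viol(f)=\sum_e v_e$. We call $f$ \emph{feasible} if $\viol(f)=0$. For positive lengths $w$, we write $\|\Delta\|_w=\sum_e w_e|\Delta_e|$.

\subsection{Our Idea}

Like MEMF, we describe the residual energy by two vectors per pair. We show that these vectors give, in constant time, the total residual capacity between any two intervals of nodes. Binary search then replaces the cross edges of a pair by a few non-crossing matchings, which preserve the relevant cuts up to a subpolynomial factor. A flow in this sparse graph closes a corresponding fraction of the gap to the optimum, and we repeat.

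The known almost-linear max-flow algorithms would spend $M^{1+o(1)}$ memory on the sparse graph. To reach $\calO(M)$, we run their data structures only on a much smaller graph, which we rebuild $M^{o(1)}$ times. Between rebuilds, the flow is held in floating point outside a forest.

\section{Memory Efficient Residual Encoding}\label{sec:encode}

\begin{dfn}
A \emph{representation} of the energy is an identity $E(\bx)=c+R(\bx)$, where $c$ is a constant and
\begin{align*}
R(\bx)&=\sum_{i\in\calV}r_i(x_i)+\sum_{(i,j)\in\calE}r_{ij}(x_i,x_j),\\
r_{ij}(a,b)&=\theta_{ij}(a,b)-m_{ij}(a)-m_{ji}(b).
\end{align*}
It is \emph{normal} if all terms are non-negative and each matrix $r_{ij}$ has a zero in every row and every column. Its \emph{gap} is $\gamma=\min_{\bx}R(\bx)$.
\end{dfn}

We store $c$, the tables $r_i$ and the messages $m_{ij}$, which are $\calO(M)$ numbers in all. The differences of the messages are the exit-flows of~\cite{memf}. Each $r_{ij}$ is submodular, and we write $r_{ji}(b,a)=r_{ij}(a,b)$.

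\begin{lem}\label{lem:normal}
Suppose that each term of a representation is at least $-v$, for some $v\ge0$ depending on the term, and let $\sigma$ be the sum of these numbers. In $\calO(M)$ time, we can compute a normal representation with constant at least $c-\sigma$.
\end{lem}
\begin{proof}
Move the row minima of each $r_{ij}$ to $r_i$, and then its column minima to $r_j$. Finally, move the minimum of each $r_i$ to $c$. The row minima of a submodular matrix are found in $\calO(\ell)$ time~\cite{smawk}, and so are the column minima. The row minima are at least $-v$. The column minima are then non-negative, and subtracting them preserves all zeros.
\end{proof}

\subsection{Graph Reconstruction}

For a normal representation and $(i,j)\in\calE^+$, define
\[
Q_{ij}(a,b)=\min\{r_{ij}(a',b'):a'\le a,\ b'\ge b\}.
\]
This function is non-decreasing in $b$.

\begin{lem}\label{lem:split}
We have $r_{ij}(a,b)=Q_{ij}(a,b)+Q_{ji}(b,a)$, and there are numbers $\phi_{ij:\lambda\mu}\ge0$ such that
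\begin{equation}\label{eq:quad}
Q_{ij}(a,b)=\sum_{\lambda>a,\ \mu\le b}\phi_{ij:\lambda\mu}.
\end{equation}
Given the position of one zero in each row of $r_{ij}$, any value of $Q$ or $\phi$ can be computed in constant time.
\end{lem}
\begin{proof}
Write $r=r_{ij}$ and $Q=Q_{ij}$. Let $r(a,z)=0$, and suppose that $z\le b$. Then $Q_{ji}(b,a)=0$, and we claim that $Q(a,b)=r(a,b)$.

We may assume $r(a,b)>0$. Take $a'\le a$ and $b'\ge b$. The join of $(a',b')$ and $(a,z)$ is $(a,b')$, so $r(a,b')\le r(a',b')$. Let $r(y,b)=0$. We must have $y>a$, for otherwise $(a,b)$ would be the join of two zeros and hence a zero. The meet of $(a,b')$ and $(y,b)$ is therefore $(a,b)$. This gives $r(a,b)\le r(a,b')$ and proves the claim.

If $z>b$, reversing the order of the labels gives $Q(a,b)=0$ and $Q_{ji}(b,a)=r(a,b)$. This proves the identity and shows how to evaluate $Q$.

The function $Q$ is submodular, because the meet and join of minimizers for $p$ and $p'$ are candidates for $Q(p\wedge p')$ and $Q(p\vee p')$. Hence
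\begin{align*}
\phi_{ij:\lambda\mu}={}&Q(\lambda-1,\mu)+Q(\lambda,\mu-1)\\
&-Q(\lambda-1,\mu-1)-Q(\lambda,\mu)
\end{align*}
is non-negative. Normality gives $Q(a,0)=Q(\ell-1,b)=0$, so the sum in~\eqref{eq:quad} telescopes to $Q(a,b)$.
\end{proof}

With downward capacities $r_i$ and cross capacities $\phi$, the cut of $\bx$ has capacity $R(\bx)$. Lemma~\ref{lem:split} thus replaces the $\calO(\ell^3)$ flow reconstruction of~\cite{memf}. From now on, we regard $R$ as a sum of $P=|\calV|+2|\calE|$ terms, namely the $r_i$ and the $Q_{ij}$.

\subsection{Graph Sparsification}

Let $L=\lceil\log\ell\rceil+1$.

\begin{lem}\label{lem:match}
Given $(i,j)\in\calE^+$ and $T>0$, we can compute in $\calO(\ell\log\ell)$ time a sequence of pairs $(\lambda,\mu)$, strictly increasing in both coordinates, with the following property. For all $a,b$, the number $N(a,b)$ of pairs with $\lambda>a$ and $\mu\le b$ satisfies
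\begin{enumerate}
\item $T\,N(a,b)\le L\,Q_{ij}(a,b)$;
\item $N(a,b)\ge1$ if $Q_{ij}(a,b)\ge LT$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the $\calO(\ell)$ dyadic intervals of $\{1,\dots,\ell-1\}$. Each index lies in at most $L$ of them, and each suffix is a disjoint union of at most $L$ of them. For an interval $I=\{y+1,\dots,y'\}$, put
\[
A(I,b)=\sum_{\lambda\in I,\ \mu\le b}\phi_{ij:\lambda\mu}=Q_{ij}(y,b)-Q_{ij}(y',b).
\]
Find by binary search the least $\mu$ with $A(I,\mu)\ge T$. If it exists, create the pair $(\min I,\mu)$.

If this pair is counted by $N(a,b)$, then $I$ lies above $a$ and $A(I,b)\ge T$. Summing over these intervals proves (1). If $Q_{ij}(a,b)\ge LT$, some interval in the decomposition of $\{a+1,\dots,\ell-1\}$ has $A(I,b)\ge T$. This proves (2).

Finally, remove duplicates, and remove $(\lambda,\mu)$ whenever another pair has $\lambda'\ge\lambda$ and $\mu'\le\mu$. Both properties persist, and the remaining pairs increase strictly in both coordinates.
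\end{proof}

\section{Strongly Polynomial Memory Efficient Max Flow}\label{sec:strong}

We first treat real potentials. The algorithm follows~\cite{memf} in giving upward edges length zero and in bypassing all but the lowest cross edges. The difference is that we keep the flow in a form that never needs reconstruction.

\begin{thm}\label{thm:strong}
The energy~\eqref{eq:E} can be minimized with $\calO(|\calV||\calE|\ell^3\log(|\calV|\ell))$ operations, storing $\calO(|\calE|\ell)$ numbers.
\end{thm}
\begin{proof}
Normalize once, and take the Ishikawa graph of Lemma~\ref{lem:split}. Call the cross edges from $U_{i:\lambda}$ to column $j$ a \emph{fan}. In each fan, we keep the edges below some index saturated and those above it empty, so two numbers describe its flow.

A fan \emph{offers} two residual edges: its lowest unsaturated edge, and the reverse of its highest edge with positive flow. Pushing along offered edges preserves the form of the flow. Any other residual edge of the fan can be bypassed using one offered edge and some upward edges.

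Give upward edges length zero and all other residual edges length one. At the start of a phase, compute the distances from the source. An edge is \emph{admissible} if the distance increases along it by exactly its length. The admissible edges form an acyclic graph, and their reverses are not admissible. Bypasses preserve length. Hence a flow that blocks all admissible paths of vertical and offered edges increases the distance to the sink, and there are at most $|\calV|\ell$ phases.

We find such a flow with the dynamic-tree algorithm of Sleator and Tarjan~\cite{st}, which declares a node dead once it has no admissible edge to a live node. Distances are non-increasing up a column, so within a phase a fan is used in only one direction. When its offered edge is exhausted, we scan to the next one.

We must check that this new edge, if admissible, does not leave a dead node. In the forward direction the tail is unchanged. In the backward direction the new tail is below the old one and has the same distance. It reaches the old, live tail by admissible upward edges, so it is live too.

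Each edge is scanned, linked and cut $\calO(1)$ times per phase. A phase therefore costs $\calO(|\calE|\ell^2\log(|\calV|\ell))$ operations, and only $\calO(M)$ edges are present at any time. At the end, the nodes reachable from the source give a minimum cut.
\end{proof}

\section{Almost-Linear Time Algorithm}\label{sec:fast}

We may assume that every variable has at most three neighbours. To arrange this, replace a variable of larger degree by a path of copies, one for each neighbour, and give its unary term to one copy. Join consecutive copies by the submodular potential $(2(|\calV|+|\calE|)C+1)\,|a-b|$, which forces them to agree in every minimizer. This multiplies $M$ by at most three and $C$ by $\calO(M)$.

Let $n=|\calV|(\ell+1)$, so that $n=\Theta(M)$. We assume that $n$ exceeds a sufficiently large constant. Let $F$ be the power of two in $[n^5,2n^5)$, and put
\[
\eta=2^{\lceil(\log n)^{0.999}\rceil}=n^{o(1)}.
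\]

\subsection{The Sparse Graph}\label{sec:sparse}

Fix a base $B=\eta$. Let $t$ be the least integer with $B^{t-1}\ge F$, and let $\rho$ be the least power of two with $\rho\ge tL^2B$. Given a normal representation and an integer unit $\omega$, the \emph{sparse graph} has the $n$ nodes $U_{i:\lambda}$ and the following edges.
\begin{itemize}
\item The downward edges have capacity $\min\{F,\lfloor r_i(a)/\omega\rfloor\}$, and the upward edges have capacity $F$.
\item For each $(i,j)\in\calE^+$ and $0\le k<t$, apply Lemma~\ref{lem:match} with $T=tL\omega B^k$. Each resulting pair gives a cross edge of capacity $\min\{F,B^k\}$.
\item For each $(i,j)\in\calE^+$, the edges $U_{i:0}\to U_{j:0}$ and $U_{i:\ell}\to U_{j:\ell}$ have capacity $F$.
\item The ends of one fixed column are the source and the sink. The return edge has capacity $F$.
\end{itemize}

This graph is connected and has degrees $\calO(t)=\calO(\log n/\log\eta)$. Since each matching is non-crossing, it is determined by two bit vectors that mark its tails and its heads. These take $\calO(Mt)$ bits in all. We concatenate them and keep a running count of ones for each word. The graph then occupies $\calO(M)$ words, and the edges at a node can be listed in polylogarithmic time.

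\begin{lem}\label{lem:cuts}
Let a term of $R$ have value $Q$ at $\bx$. Its edges in the sparse graph contribute to the cut of $\bx$ a capacity between $\min\{F,Q/(\rho\omega)-1\}$ and $Q/\omega$. If no feasible circulation has value $F$, then $\gamma\le2\rho\omega F$.
\end{lem}
\begin{proof}
The first claim is clear for unary terms. For a cross term, each of the $t$ matchings contributes at most $Q/(t\omega)$, by Lemma~\ref{lem:match}(1).

The lower bound is trivial if $Q<tL^2\omega$. Otherwise, take the largest $k<t$ with $Q\ge tL^2\omega B^k$. An edge of the $k$th matching is cut, by Lemma~\ref{lem:match}(2). Either its capacity is $F$, or $k<t-1$ and its capacity is $B^k>Q/(\rho\omega)$.

If the maximum flow is less than $F$, some cut has capacity less than $F$. It contains no edge of capacity $F$, so it is the cut of a labelling $\bx$. Summing the lower bounds gives $R(\bx)<\rho\omega(F+P)\le2\rho\omega F$.
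\end{proof}

\subsection{Augmentation}

The flow routine of Section~\ref{sec:flow} may violate the capacities slightly. Normalization absorbs this error.

\begin{lem}\label{lem:aug}
Let $f$ be an integer circulation in the sparse graph with $f_0\ge F/2$ and $\viol(f)\le F/8$. With one pass over the edges and $\calO(M)$ further time, we can compute a normal representation whose gap is at most $\gamma-\omega F/4$.
\end{lem}
\begin{proof}
For each cross edge $e$ from $U_{i:\lambda}$ to $U_{j:\mu}$, add $\omega f_e$ to $m_{ij}(a)$ for all $a<\lambda$, and subtract it from $m_{ji}(b)$ for all $b<\mu$. This is done by accumulating differences and taking prefix sums. From $r_i(a)$, subtract $\omega$ times the net flow from $U_{i:a+1}$ to $U_{i:a}$.

For every $\bx$, the value $R(\bx)$ drops by $\omega$ times the net flow across its cut, not counting the return edge. This net flow is $f_0$, so we add $\omega f_0$ to $c$.

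A cross edge lowers $r_{ij}(a,b)$ by
\[
\omega f_e\big([\lambda>a]-[\mu>b]\big)\le\omega u_e[\lambda>a,\ \mu\le b]+\omega v_e .
\]
By Lemmas~\ref{lem:split} and~\ref{lem:cuts}, the first terms on the right sum to at most the old value of $r_{ij}(a,b)$. The new matrix is thus at least $-\omega\sum v_e$, where the sum is over its own edges. The same holds for each $r_i$. After Lemma~\ref{lem:normal}, the constant has grown by at least $\omega(F/2-F/8)$.
\end{proof}

\begin{algorithm}[t]
\caption{Almost-linear time minimization}\label{alg}
\begin{algorithmic}
\State Multiply the potentials by $S=4\rho FP$
\State $(c,r)\gets$ normalize$(0,\theta)$
\State $\Gamma\gets$ the least power of two $\ge 2PSC$
\While{$\Gamma\ge4\rho F$}
\State $\omega\gets\Gamma/(4\rho F)$
\State $f\gets$ circulate(sparse\_graph$(r,\omega)$)
\If{$f=\textsc{none}$}
\State $\Gamma\gets\Gamma/2$
\Else
\State $(c,r)\gets$ augment$(c,r,f)$
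\EndIf
\EndWhile
\State \Return get\_labelling$(r,\Gamma)$
\end{algorithmic}
\end{algorithm}

\subsection{Summary}

Algorithm~\ref{alg} maintains an upper bound $\Gamma$ on the gap. The subroutines \emph{normalize}, \emph{sparse\_graph} and \emph{augment} are given by Lemma~\ref{lem:normal}, Section~\ref{sec:sparse} and Lemma~\ref{lem:aug}. Two subroutines remain.

\paragraph*{\textbf{circulate}}
This is Theorem~\ref{thm:flow} below. It returns a circulation as required by Lemma~\ref{lem:aug}, or it returns \textsc{none}, in which case no feasible circulation has value $F$.

\paragraph*{\textbf{get\_labelling}}
Start from $\bx=0$. While some $r_i(x_i)$ or $Q_{ij}(x_i,x_j)$ exceeds $\Gamma$, increase $x_i$ by one. Let $\bx^*$ be a minimizer, so that all its terms are at most $\gamma\le\Gamma$. If $\bx\le\bx^*$ and $x_i=x^*_i$, then $x_i$ is not increased, because $Q_{ij}$ is non-decreasing in its second argument. Hence $\bx\le\bx^*$ throughout. With a queue of violated terms, the procedure ends in $\calO(M)$ time, and then $R(\bx)\le P\Gamma$.

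\subsection{Time Complexity Analysis}

\begin{thm}\label{thm:main}
Algorithm~\ref{alg} is deterministic and minimizes~\eqref{eq:E} exactly, in $(|\calE|\ell)^{1+o(1)}\log C$ time and $\calO(|\calE|\ell)$ words of memory.
\end{thm}
\begin{proof}
The first normalization gives $c\ge-PSC$, so initially $\gamma\le\Gamma$. When $\Gamma$ is halved, Lemma~\ref{lem:cuts} gives $\gamma\le2\rho\omega F=\Gamma/2$. The bound $\gamma\le\Gamma$ is therefore maintained.

The output satisfies $E(\bx)-\min E\le R(\bx)\le P\Gamma<S$. All scaled energies are multiples of $S$, so $\bx$ is optimal.

Each augmentation lowers the non-negative gap by at least $\Gamma/(16\rho)$. There are thus at most $16\rho+1$ iterations for each of the $\calO(\log(MC))$ values of $\Gamma$. We have $\rho=M^{o(1)}$. By Theorem~\ref{thm:flow}, an iteration takes $M^{1+o(1)}$ time and $\calO(M)$ words.

It remains to bound the stored integers. Every entry of a normal representation occurs in some $R(\bx)=E(\bx)-c$. Since $c$ increases, all entries lie in $[0,2PSC]$. Shifting $m_{ij}$ and $m_{ji}$ by opposite constants leaves $r_{ij}$ unchanged, so we may keep $m_{ij}(0)=0$ for one orientation of each pair. All messages are then $\calO(PSC)$ in absolute value, and each occupies $\calO(1)$ words.
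\end{proof}

Nothing above depends on the choice of $B$, apart from the size of the sparse graph and the number of iterations. With $B=2$, one may use any exact max-flow routine. This takes $\calO(\log^3M\,\log(MC))$ calls, on graphs with $\calO(M\log M)$ edges.

\begin{cor}
A minimum $st$-cut in a connected directed graph with $m$ edges and integer capacities at most $C$ can be found deterministically in $m^{1+o(1)}\log C$ time and $\calO(m)$ words.
\end{cor}
\begin{proof}
Take $\ell=2$. Represent an edge $i\to j$ of capacity $u$ by the potential $u[x_i=0,\,x_j=1]$, and fix the two terminals with unary costs $mC+1$.
\end{proof}

\begin{thm}\label{thm:lower}
For every graph $(\calV,\calE)$ and every $\ell\ge2$, an algorithm that finds a minimizer with probability at least $2/3$ needs at least $|\calE|\ell/6$ evaluations in the worst case. This holds even for potentials with values in $\{0,-1\}$.
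\end{thm}
\begin{proof}
Fix an orientation of each pair. Choose $(i,j)\in\calE$ and $a\in\calL$ uniformly at random. Set $\theta_{ij}(a,b)=-1$ for all $b$, and set all other values to zero. This energy is submodular, and $\bx$ minimizes it exactly when $x_i=a$.

Fix the random bits of an algorithm that makes $k$ evaluations, and answer them all by zero. The evaluations touch at most $k$ of the $M$ choices, and the output is correct for at most $|\calE|$ others. Hence $k+|\calE|\ge2M/3$, while $|\calE|\le M/2$.
\end{proof}

\section{Max Flow in Linear Memory}\label{sec:flow}

\begin{thm}\label{thm:flow}
Let $G$ be a connected directed graph with $n$ nodes and degrees at most $d=\calO(\log n/\log\eta)$. Suppose that its capacities are integers in $[0,F]$, that $u_0=F$, and that the edges at a node can be listed in polylogarithmic time. In $n^{1+o(1)}$ time and $\calO(n)$ words of $\Theta(\log n)$ bits, we can deterministically do one of the following:
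\begin{enumerate}
\item conclude that no feasible circulation has value $F$;
\item compute an integer circulation with $f_0\ge F/2$ and $\viol(f)\le F/8$, any entry of which can be read in polylogarithmic time.
\end{enumerate}
\end{thm}

Let $m=\calO(n\log n)$ be the number of edges, and take $d\ge2$. We decrease a potential along cycles, following Chen et al.~\cite{ckl}. The work is divided into \emph{phases}. A phase uses the expensive data structures only on graphs with $\calO(n/\eta^2)$ edges.

\subsection{Tools}

Put $\alpha=2^{\lceil(\log n)^{0.995}\rceil}$, so that $\eta$ exceeds every fixed power of $\alpha$. The \emph{conductance} of an undirected graph is the minimum, over its cuts, of the number of cut edges divided by the smaller of the two volumes. A graph of conductance $\chi$ has diameter $\calO(\chi^{-1}\log n)$. We use four deterministic results, on graphs of size at most $n$.

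\paragraph*{\textbf{(T1) Expander decomposition~\cite{cgl}}}
In time $\alpha$ per edge, the nodes can be partitioned so that each part induces a graph of conductance at least $1/\alpha$, and at least half of the edges lie inside parts.

\paragraph*{\textbf{(T2) Expander pruning~\cite[Thm.~1.3]{sw}}}
Let a graph $Y$ of conductance at least $\chi$ undergo $k\le\chi|E(Y)|/10$ edge deletions. In total time $\calO(k\chi^{-2}\log n)$, one can maintain a growing set of \emph{pruned} nodes, of volume at most $8k/\chi$, such that the other nodes induce a graph of conductance at least $\chi/6$.

Once $k$ exceeds this limit, we prune all of $Y$. The number of pruned nodes is then always at most $20k/\chi$.

\paragraph*{\textbf{(T3) Distance oracle~\cite{kmp}}}
An unweighted graph can be maintained under edge insertions and deletions, in time $\alpha$ per operation, so that distances can be overestimated within a factor $\alpha$. A path within a factor $\alpha$ of the shortest can be listed in time $\alpha$ per edge.

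\paragraph*{\textbf{(T4) Min-ratio cycle solver~\cite[Sec.~3]{inc}}}
Let a graph $H$ have lengths $\hat w$ and gradients $\hat g$, and fix parameters $q$ and $\varepsilon\ge\varepsilon'$. The gradients are polynomially bounded, and the other numbers lie between $n^{-\calO(1)}$ and $n^{\calO(1)}$. The solver maintains a flow, initially zero. An edge may be inserted with zero flow, or deleted, in which case its flow is returned.\footnote{The solver of~\cite{inc} is stated with edge updates in place of deletions. Its cycle-finding structure is fully dynamic, and it holds the flow in dynamic trees, from which it reads single edges in order to report them. Deletion with read-out is therefore available at the same cost. Loops and parallel edges can be subdivided.} A \emph{step} has one of two outcomes.
\begin{itemize}
\item The solver \emph{stalls}, certifying that $|\ip{\hat g}{\Delta}|\le q\|\Delta\|_{\hat w}$ for every circulation $\Delta$ in $H$.
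\item It adds a circulation $\Delta$ with $\ip{\hat g}{\Delta}=-q\varepsilon/\alpha$ and $\|\Delta\|_{\hat w}\le\varepsilon$, and it \emph{reports} some edges.
\end{itemize}
An edge that has not been reported since its insertion carries at most $\varepsilon'/\hat w_e$ in absolute value. Initialization and updates take amortized time $\alpha$ per edge. Any $s$ steps take time $\alpha s\varepsilon/\varepsilon'$ and report at most that many edges.

\medskip
We bound the memory of these tools by their running time. This is valid because their memory can be kept in a search tree, at a logarithmic cost. That cost, and the cost of arithmetic on polylogarithmically many bits, are absorbed in $\alpha$.

\subsection{The Potential}

Let $\delta=n^3$ and $\tau=24m/F\le1/(4\delta)$. Define a convex function $b_e\ge0$ by $b_e(u_e/2)=0$ and
\[
b_e'(y)=\frac1{\max\{u_e-y,\delta\}}-\frac1{\max\{y,\delta\}} .
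\]
This is a logarithmic barrier that turns linear near the boundary, so it is finite everywhere. We decrease
\[
\Phi(f)=\sum_e b_e(f_e)+\tau(F-f_0),
\]
starting from $f=0$. Let $g=\nabla\Phi$, and define the lengths
\[
w_e=\frac1{\max\{u_e-f_e,\delta\}}+\frac1{\max\{f_e,\delta\}}+\tau[e=0].
\]
Then $|g_e|\le2/\delta$ and $1/F\le w_e\le3/\delta$.

We have $b_e(0)\le1+\ln F$, so $\Phi(0)=\calO(m\log n)$. At distance at least $2\delta$ from $[0,u_e]$, we have $|b'_e|\ge1/(2\delta)$, so $b_e(f_e)\ge v_e/(2\delta)-1$. Also $\tau(F-f_0)\ge-v_0/(4\delta)$. Therefore $\Phi(f)\ge\viol(f)/(4\delta)-m$. In particular, whenever $\Phi(f)\le\Phi(0)+1$,
\begin{equation}\label{eq:viol}
\viol(f)=\calO(\delta m\log n)\le F/8 .
\end{equation}

\begin{lem}\label{lem:witness}
Suppose that a feasible circulation $f^*$ has value $F$, and let $f$ be a circulation with $f_0\le2F/3$. Then $\Delta=f^*-f$ satisfies $\ip g\Delta\le-\frac12\|\Delta\|_w<0$.
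\end{lem}
\begin{proof}
Each edge has two slacks, $f_e$ and $u_e-f_e$. Let a slack have value $y$ at $f$ and $y^*\ge0$ at $f^*$. It contributes $z=|y^*-y|/\max\{y,\delta\}$ to $\|\Delta\|_w$.

If $y^*\ge y$, it contributes $-z$ to $\ip g\Delta$. Otherwise $z\le1$, and it contributes $z\le2-z$. The linear term contributes $\tau\Delta_0$ to the norm and $-\tau\Delta_0$ to the inner product. Thus $\ip g\Delta\le4m-\|\Delta\|_w$. Finally, $\|\Delta\|_w\ge\tau\Delta_0\ge8m$.
\end{proof}

During a phase, each edge has a \emph{reference value} $\bar f_e$, initially its flow at the start of the phase. Let $\bar g_e$ and $\bar w_e$ be its gradient and length at this value, rounded to $\calO(\log n)$ bits. We will fix $\varepsilon=\eta^{-\Theta(1)}$ below. If $\bar w_e|f_e-\bar f_e|\le2\varepsilon$, then each reciprocal in $g_e$ and $w_e$ is within a factor $1\pm3\varepsilon$ of its reference value. Allowing for rounding,
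\begin{equation}\label{eq:stable}
|g_e-\bar g_e|\le4\varepsilon\bar w_e,\qquad|w_e-\bar w_e|\le4\varepsilon\bar w_e .
\end{equation}

\subsection{The Core Graph}

Let $K=\eta^7$ and $D=d^2K$. At the start of a phase, compute the minimum spanning tree $\calT$ for the lengths $\bar w$, breaking ties by a fixed order.

We choose at most $n/K+1$ \emph{roots} whose removal splits $\calT$ into pieces with fewer than $K$ nodes. To do so, repeatedly select the top node of a lowest subtree with at least $K$ nodes and cut this subtree off. Also select the top node of $\calT$.

Let $\calF$ be the minimum spanning tree of the graph in which all roots are identified. Then $\calF\subseteq\calT$. As a forest in $G$, it has one root in each component. We call these components \emph{clusters}. A cluster has at most $dK$ nodes and meets at most $D$ edges.

All clusters are initially \emph{closed}, and some will be \emph{opened}. The \emph{core graph} is obtained by contracting each closed cluster to its root. Its edges are those outside the trees of the closed clusters. A node of an open cluster counts as its own root.

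For a core edge $e$, let $W_e$ be the unit flow that goes from the root of its tail to the root of its head, through $e$ and the two tree paths. Opposite traversals cancel. Set
\[
\hat g_e=\ip{\bar g}{W_e},\qquad\hat w_e=\|W_e\|_{\bar w}.
\]
Edges with an end in a closed cluster will keep their initial reference values. By the cycle property of $\calF$, no edge of $W_e$ is longer than $e$. Since $W_e$ has at most $2dK\le D$ edges,
\begin{equation}\label{eq:stretch}
\hat w_e\le D\,\bar w_e .
\end{equation}
The map $\hat\Delta\mapsto\sum_e\hat\Delta_eW_e$ is a bijection from the circulations of the core graph to those of $G$. Its inverse is restriction to the core edges, because a circulation supported on a forest is zero. The map preserves the gradient and does not increase the length.

The core graph has few nodes, but it still has too many edges. The next lemma, proved in the Appendix, selects a sparse subgraph that tolerates deletions.

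\begin{lem}\label{lem:exp}
Let $X$ be a simple graph of size at most $n$ with degrees at most $D$. In time $\eta|E(X)|$, we can find edge-disjoint subgraphs, called \emph{expanders}, such that:
\begin{enumerate}
\item each has conductance at least $\chi=1/(\eta D)$, and its number of edges is linear in its number of nodes;
\item each node lies in $\calO(\log n)$ of them;
\item the two ends of every edge of $X$ lie in a common one.
\end{enumerate}
\end{lem}

Divide the initial core edges into $\calO(\log n)$ classes according to $\lfloor\log\bar w_e\rfloor$. Split the classes into $\calO(d\eta^2)$ batches of at most $n/\eta^2$ edges. Apply the lemma to one batch at a time, omitting loops and duplicates. This needs $\calO(n/\eta)$ working memory. In total, the expanders have at most $\eta^3(n/K+1)\le2n/\eta^4$ edges.

Each root lists the expanders that contain it. The \emph{expander of} a non-loop edge is the first one in its class that contains both ends. It is looked up when needed.

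\subsection{Augmentation in the Core Graph}

We run (T2) on every expander. When a cluster is opened, the edges at its root are deleted from the expanders. An expander edge \emph{survives} if it has not been deleted and neither end has been pruned from that expander. A cluster is \emph{marked} if it is open or if its root has been pruned from some expander.

A core edge is \emph{active} if it belonged to an expander initially, or has an end in a marked cluster, or was activated at the first stall as described below. The solver (T4) runs on the graph $H$ of active edges, with
\[
\Lambda=\eta^2D^2,\quad q=\frac1{24\Lambda},\quad\varepsilon=\frac q{16\alpha},\quad\varepsilon'=\frac{\varepsilon}{2D}.
\]
Flow sent through an edge $e$ of $H$ stands for flow along $W_e$. After each step that does not stall, we do the following.
\begin{enumerate}
\item Open the clusters that contain the ends of the reported edges.
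\item Delete from $H$ the reported edges and all edges at the roots of newly opened clusters. Record their flows, along their old $W_e$, in a table of corrections.
\item Consider the reported edges and the edges that meet a newly opened cluster. For each one whose ends now both lie in open clusters, reset $\bar f_e$ to its current flow, which is known from the table.
\item Update the pruning, and insert all missing active edges into $H$.
\end{enumerate}

\begin{lem}\label{lem:step}
Before each step, $\bar w_e|f_e-\bar f_e|\le\varepsilon$ for all edges $e$ of $G$. Each step that does not stall lowers $\Phi$ by at least $q\varepsilon/(2\alpha)$.
\end{lem}
\begin{proof}
If both ends of $e$ lie in open clusters, then since its last reset, $e$ has received flow only through its own unreported copy in $H$. The bound follows from (T4).

Otherwise $e$ meets a closed cluster, and it has received flow only through copies of edges that meet this cluster. There are at most $D$ such edges. Each has had at most two copies, the second after the cluster at its other end was opened. None was reported, or the cluster would be open. A copy that passes through $e$ has length at least $\bar w_e$. Thus $\bar w_e|f_e-\bar f_e|\le2D\varepsilon'=\varepsilon$.

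A step adds to $f$ a circulation with $\|\Delta\|_{\bar w}\le\varepsilon$, so~\eqref{eq:stable} holds along the entire step. Hence $\Phi$ drops by at least $q\varepsilon/\alpha-4\varepsilon^2=3q\varepsilon/(4\alpha)$.
\end{proof}

We now fix the length of a phase. In $s$ steps there are at most $2\alpha Ds$ reports. Each report opens at most two clusters, and each opened cluster causes at most $D$ expander deletions. These mark at most $20/\chi$ clusters per deletion, in the amortized sense. Each marked cluster meets at most $D$ edges.

There is therefore an explicit $J=\eta^{\calO(1)}$ such that $sJ$ bounds the number of edges that meet marked clusters. We choose $J$ so that $sJ$ also bounds the time taken by the steps and by operations (1)--(4). A phase ends after
\[
s=\lfloor n/(2J\eta^3)\rfloor
\]
successful steps or at its second stall, whichever comes first. Nodes needed for opened clusters are allocated in advance as isolated nodes of $H$.

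\paragraph*{\textbf{The first stall}}
A stall says nothing yet about the inactive edges. Let $e$ be a core edge whose ends lie in unmarked clusters. A \emph{short cycle} of $e$ consists of $e$ and a return path of at most $\eta^2D/4$ surviving edges of its expander. For a loop, the path is empty.

By (T2), short cycles exist, and one is given by a breadth-first tree of the surviving expander. Edges of the same class differ in length by at most a factor two. By~\eqref{eq:stretch}, every short cycle of $e$ has $\hat w$-length at most $\Lambda\bar w_e$.

At the first stall, we build these trees and sum the gradients from their roots. We then scan the inactive edges. Call $e$ \emph{bad} if the gradient of its tree cycle exceeds $3q\Lambda\bar w_e$ in absolute value. We activate $\lceil n/\eta^3\rceil$ bad edges, or all of them if there are fewer, and resume the steps.

\begin{lem}\label{lem:stall}
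At a second stall, either $f_0>2F/3$ or no feasible circulation has value $F$.
\end{lem}
\begin{proof}
Let $e$ have been inactive at the first stall, and suppose that its ends are still in unmarked clusters. Compare a current short cycle of $e$ with its tree cycle. Surviving edges keep their lengths and gradients, and the set of them only shrinks. The difference of the two cycles was therefore a circulation in $H$ at the first stall, of length at most $2\Lambda\bar w_e$. So their gradients differ by at most $2q\Lambda\bar w_e$.

If $e$ is bad, its current short cycle has gradient exceeding $q\Lambda\bar w_e$ in absolute value. If $e$ were also active, this would contradict the second stall. Hence every activated bad edge now meets a marked cluster. There are at most $sJ<n/\eta^3$ such edges, so \emph{all} bad edges were activated. Consequently, every edge that is still inactive has a short cycle $Z_e$ with $|\ip{\hat g}{Z_e}|\le5q\Lambda\bar w_e$.

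Take any circulation $\Delta$ in $G$, and restrict it to the core graph. Subtract $\Delta_eZ_e$ for each inactive $e$. What remains is a circulation in $H$ of length at most $\Lambda\|\Delta\|_{\bar w}$. Therefore
\[
|\ip{\bar g}\Delta|\le(q\Lambda+5q\Lambda)\|\Delta\|_{\bar w}=\tfrac14\|\Delta\|_{\bar w}.
\]
If both alternatives failed, Lemma~\ref{lem:witness} and~\eqref{eq:stable} would give a non-zero $\Delta$ with $\ip{\bar g}\Delta\le-\frac13\|\Delta\|_{\bar w}$. This is a contradiction.
\end{proof}

\subsection{Storing the Flow}

One word per edge would exceed our memory, since $m/n$ may be unbounded. Fix a precision $p=\calO(\log\eta)$, to be chosen below. The \emph{grid} of edge $e$ consists of the integers $y$ for which $y$ or $u_e-y$ has the form $k2^j$, with integers $|k|<2^p$ and $j\ge0$.

Between phases, we maintain an integer circulation whose off-grid edges form a forest. These edges are stored in full. By~\eqref{eq:viol}, all flows are polynomially bounded, so every other edge needs $p+\calO(\log\log n)=\calO(\log\eta)$ bits. The total is $\calO(n\log n+nd\log\eta)=\calO(n\log n)$ bits. We restore this form after a phase with two roundings.

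\paragraph*{\textbf{Integer rounding}}
Only $\calO(n/\eta^3)$ edges outside $\calT$ have changed during the phase. Read their flows, round them to integers, and recompute the flow on $\calT$ by conservation. Each edge moves by at most $m$, so $\Phi$ increases by at most $2m^2/\delta\le1$.

\paragraph*{\textbf{Grid rounding}}
Fewer than $3n$ edges are now off their grids. Insert them one at a time into a dynamic forest~\cite{st}. When an edge closes a cycle, push flow around the cycle until some edge reaches a grid point, and remove all edges that do. This is the usual flow rounding procedure~\cite{kp}. It takes $\calO(n\log n)$ time and $\calO(n)$ words.

An edge with flow $y$ stays between the two grid points adjacent to $y$. Their distance is at most $2^{1-p}\min\{|y|,|u_e-y|\}$. If $y\in[0,u_e]$, then $b_e$ changes by $\calO(2^{-p})$. Otherwise it changes by $\calO(2^{-p}v_e/\delta)$. The linear term changes by $\calO(2^{-p}m)$. By~\eqref{eq:viol}, the total increase in $\Phi$ is $\calO(2^{-p}m\log n)$.

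\subsection{Time Complexity Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
By Lemma~\ref{lem:step}, a phase with $s$ successful steps lowers $\Phi$ by at least $sq\varepsilon/(2\alpha)=n/\eta^{\calO(1)}$. Choose $p=\calO(\log\eta)$ so that the two roundings lose at most half of this amount. By induction, $\Phi\le\Phi(0)$ between phases, which justifies our uses of~\eqref{eq:viol}.

Since $\Phi\ge-m$ and $\Phi(0)=\calO(m\log n)$, one of the first $\eta^{\calO(1)}$ phases ends in a second stall. We then perform only the integer rounding. If $f_0\ge F/2$, we return $f$, whose violation is bounded by~\eqref{eq:viol}. Otherwise $f_0\le2F/3$ held before the rounding, and Lemma~\ref{lem:stall} gives conclusion~(1).

Each phase spends $n\eta^{\calO(1)}$ time on the forests, the expanders, the scan for bad edges and the roundings. The total time is thus $n\eta^{\calO(1)}=n^{1+o(1)}$.

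The flow and the forests occupy $\calO(n)$ words, the latter being computed by Prim's algorithm. A batch needs $\calO(n/\eta)$ words. The solver starts with $\calO(n/\eta^3)$ nodes and edges and receives $\calO(n/\eta^3)$ updates. Its whole running time in a phase is therefore $\calO(n/\eta^2)$, and so is its memory. The same bound covers the expanders, the pruning and the table of corrections.
\end{proof}

\section{Related Work}

Earlier exact methods either compute a flow in an explicit graph or work with a reparametrization of the potentials. We discuss the two groups in turn.

\subsection{Max-flow-based Methods}

The closest work is MEMF~\cite{memf}, from which we take the problem, the access model and the encoding by two vectors per pair. Faster algorithms are known when the unary terms are convex and the pairwise terms are convex functions of label differences~\cite{hoch}. We make neither assumption.

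Section~\ref{sec:flow} owes its framework to Chen et al.~\cite{ckl}. That paper introduced the descent along min-ratio cycles, and it alternates forest contraction, in the spirit of Madry~\cite{madry}, with edge sparsification. The solver that we call is from~\cite{inc}, and a simpler construction appears in~\cite{kmps}. These works do not claim linear memory. Our contribution there is an outer level that stores no embedding paths, together with the compact form of the flow.

Van den Brand, Song and Weng~\cite{bsw} compute flows in the streaming model. For polynomial capacities and $n$ nodes, they use $\tilde\calO(n^{1.5})$ space and $\tilde\calO(mn)$ time. This saves memory on dense graphs, but not on the sparse graphs that arise here.

\subsection{Reparametrization-based Methods}

Message passing~\cite{trws,werner} also stores $\calO(M)$ numbers, and Lemma~\ref{lem:normal} is a standard operation in that setting. Kolmogorov~\cite{sos} treats general sums of submodular functions by augmenting paths in a submodular flow problem.

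Our outer loop follows the strategy of Axiotis et al.~\cite{axi}, who repeatedly approximate each residual term by a graph cut. For a general term on $k$ binary variables, their graph has $\calO(k^2)$ edges and loses a factor $\calO(k^2)$. In our setting $k=\Theta(\ell)$, and Lemmas~\ref{lem:split} and~\ref{lem:match} remove both quadratic costs. Sparse cut approximations of cardinality-based terms were studied in~\cite{bkv}.

\section{Conclusion}

Multi-label submodular MRFs can be minimized exactly in $\calO(|\calE|\ell)$ memory and in a time that is optimal up to the factor $(|\calE|\ell)^{o(1)}\log C$. Our results are worst-case bounds. We report no experiments, and the subpolynomial factor in Theorem~\ref{thm:main} is large. The algorithm of Section~\ref{sec:strong} and the reduction with $B=2$ avoid that factor and are the natural candidates for an implementation.

We have not proved a lower bound on memory, nor removed the dependence on $C$ from the almost-linear bound. Already for two labels, the latter would require a strongly polynomial almost-linear algorithm for minimum $st$-cut.

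\appendices
\section{Proof of Lemma~\ref{lem:exp}}

We use a greedy construction with a congestion limit, in the manner of the spanner of~\cite{inc}.

\begin{proof}
Apply (T1) to $X$, set aside the edges inside the parts, and repeat on the remaining edges. After $\calO(\log n)$ rounds, the edges are partitioned into graphs of conductance at least $1/\alpha$, and each node lies in $\calO(\log n)$ of them. It suffices to sparsify one such graph $Z$, with $k$ nodes.

Let $h=\lceil2\alpha^2\log n\rceil$. We build a spanning subgraph $Y$, initially without edges, and maintain its \emph{usable} edges in the oracle (T3). Process the edges $e$ of $Z$ in any order.
\begin{itemize}
\item If the estimated distance between the ends of $e$ is at most $2\alpha\log n$, route $e$ along a path returned by the oracle. This path has at most $h$ edges.
\item Otherwise, add $e$ to $Y$ as a usable edge, and route it along itself.
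\end{itemize}
An edge becomes permanently unusable once $hD$ routes pass through it. We store only these counts, not the routes.

When an edge is added, its ends are at distance greater than $2\log n$ among the usable edges. The usable edges therefore have girth greater than $2\log n$, so there are $\calO(k)$ of them. The number of unusable edges is at most $h|E(Z)|/(hD)\le k$. Hence $Y$ has $\calO(k)$ edges.

Every edge of $Z$ is routed in $Y$, with congestion at most $hD$. Each cut of $Y$ thus contains at least a fraction $1/(hD)$ of the number of edges in the same cut of $Z$. Volumes in $Y$ are no larger than in $Z$. The conductance of $Y$ is therefore at least $1/(\alpha hD)\ge1/(\eta D)$. The total time is $\alpha^{\calO(1)}|E(X)|\le\eta|E(X)|$.
\end{proof}

\end{document}
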